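\documentclass[prl,twocolumn,amssymb,amsmath]{revtex4}

\begin{document}
\title{Exact percolation law for maximum satisfiability in finite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weighted MAX2SAT formulas with random signs are analyzed on lattices of
coordination number $z$ at clause density $\alpha$. We prove that the
variables which cannot be eliminated by solving finite subformulas are
distributed exactly as the infinite cluster of bond percolation with
parameter $\alpha/z$, whatever the weights and the 1-clauses. Below the
resulting threshold, the ground state is unique up to zero-energy moves,
its energy is analytic, and it can be found in linear mean time. For
uniformly distributed weights, uniqueness with exponential convergence
and the linear running time hold at every density on the square lattice.
On the triangular lattice they hold up to and including
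$\alpha=12\sin(\pi/18)\approx 2.084$, past the measured percolation of
contradictions. In these ranges this proves the uniqueness observed, and
the running time conjectured, by Schwarz and Middleton.
\end{abstract}
\maketitle

Finding the ground state of a disordered magnet and satisfying as many
clauses of a Boolean formula as possible are often the same task. Both
can be NP-hard even in the plane, as happens for the two-dimensional spin
glass in a field \cite{Barahona}. Hardness in the worst case says little,
however, about samples drawn from a physical ensemble. If the optimum in
a small window is insensitive to distant boundaries, then the
thermodynamic ground state is unique, and one can hope to assemble it
from local pieces. The difficulty is to establish this insensitivity at
zero temperature, in a frustrated system with no monotonicity and no
small parameter.

Schwarz and Middleton \cite{SM} raised these questions for maximum
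satisfiability with one or two literals per clause (MAX2SAT) on planar
lattices. They found numerically that the contradictory strongly connected
components (CSCs) of the implication digraph percolate, at clause density
$\alpha_S=1.8245(5)$ on the triangular lattice. The running time of their
exact solver stopped being linear at $\alpha_G\approx1.3$. Their
simulations nevertheless indicated exponential convergence to a unique
ground state, and they conjectured that typical samples can be solved in
time proportional to the volume, even above $\alpha_S$. Zintchenko,
Hastings, and Troyer \cite{ZHT} later supported a similar picture for spin
glasses with scaling arguments and numerics. Gamarnik, Goldberg, and Weber
\cite{GGW} proved decay of correlations, and obtained approximation
schemes, for related problems with sufficiently strong random fields. We
know of no proof of either uniqueness or linear running time that reaches
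the phase where CSCs percolate.

We obtain both from an exact identity. The part of a formula that cannot
be solved locally has the same distribution as a cluster in ordinary bond
percolation. It percolates at $\alpha_*=zp_c$, where $z$ is the
coordination number and $p_c$ is the bond percolation threshold. This is
twice the density at which the clauses themselves percolate. For
$\alpha<\alpha_*$, with any weights and any density of 1-clauses, we prove
that boundary effects decay exponentially, that the energy is analytic,
and that an exact optimum can be found in linear mean time. For the
uniform weights used in Ref.~\cite{SM}, we then extend the decay and the
running time to $\alpha_*$ and slightly past it. On the square lattice
this covers every possible density. Numerical values from Ref.~\cite{SM}
are quoted for comparison only and enter none of the proofs.

The variables sit on the square or triangular lattice, or on a hypercubic
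lattice in $d\ge3$. We draw the sites in $\mathbb{Z}^d$ and use the
maximum norm, in which every edge has length one. The system $\Omega$ is
either the whole lattice or a cube of $N=L^d$ sites with free boundaries,
and $\Lambda^c$ means $\Omega\setminus\Lambda$. Independently, each edge
carries a 2-clause with probability $2\alpha/z$ and each site carries a
1-clause with probability $\gamma$, so that $0\le\alpha\le z/2$. Every
literal is negated with probability $1/2$. (Fixing the numbers of clauses,
as in Ref.~\cite{SM}, gives the same infinite-volume ensemble.) Edges and
sites also have independent, identically distributed weights in $(0,1]$,
and a clause takes the weight of its location. Unit weights give ordinary
MAX2SAT. The central parameter is
\begin{equation}
q=\alpha/z\le 1/2 ,
\label{q}
\end{equation}
the probability that an edge carries a clause containing a prescribed
literal of one of its ends.

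For a finite set of sites $U$, let $H_U$ be the total weight of the
violated clauses that have all their variables in $U$. Let $\sigma^U$ be
the assignment minimizing $H_U$, with ties broken lexicographically using
one fixed order of the sites and false before true. A 2-clause
{\em crosses} $U$ if exactly one of its variables is in $U$. A
{\em boundary condition} $b$ on a finite set $\Lambda$ either discards each
crossing clause or replaces it by its inner literal, with the same weight.
This includes free boundaries and all fixed exterior assignments. We write
$\sigma^{\Lambda,b}$ for the corresponding optimum, with the same rule for
ties. Freezing the variables outside $\Lambda$ shows that the optimum of a
larger region always restricts to some $\sigma^{\Lambda,b}$. For
$Q\subset\Lambda$, let $D(Q,\Lambda)$ be the event that the restriction of
$\sigma^{\Lambda,b}$ to $Q$ is not the same for all $b$. Bounds on this
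event control even boundary conditions chosen with full knowledge of the
formula.

Call a finite set $U$ {\em autarkic} if every clause crossing $U$ has its
inner literal true in $\sigma^U$. An autarky in the usual sense satisfies
all the clauses that it touches \cite{MS,Kullmann}. Here the interior of
$U$ may be frustrated, and it is only required to be optimal. Such a set
has the persistency property familiar from Boolean optimization
\cite{HHS}: if $U\subset\Lambda$ is autarkic, then
\begin{equation}
\sigma^{\Lambda,b}\big|_U=\sigma^U\quad\text{for every } b.
\label{persist}
\end{equation}
To see this, overwrite $\sigma^{\Lambda,b}$ by $\sigma^U$ on $U$. The cost
inside $U$ does not rise, every clause crossing $U$ becomes satisfied, and
no other clause is affected. Hence the new assignment is also optimal, and
the old one minimized $H_U$. If the two differed, the new one would come
first lexicographically, which is impossible.

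The union of two autarkic sets $U$ and $U'$ is autarkic. Indeed, by
Eq.~(\ref{persist}), $\sigma^{U\cup U'}$ extends both $\sigma^U$ and
$\sigma^{U'}$, and a clause crossing the union crosses $U$ or $U'$. So,
for a formula on a finite graph $G$ with vertex set $V$ and any
$S\subset V$, there is a largest autarkic subset of $V\setminus S$,
possibly empty. We call its complement $K(S)$ the {\em kernel} of $S$, by
analogy with the lean kernel of Ref.~\cite{Kullmann}. Let $P_q$ denote
independent bond percolation with parameter $q$, and let $C(S)$ be the set
of sites joined to $S$ by open paths, including $S$ itself.

Our main result is the following identity. {\em On any finite graph, for
any fixed positive weights and any fixed collection of 1-clauses,}
\begin{equation}
P[K(S)=K]=P_q[C(S)=K]
\label{law}
\end{equation}
{\em for all $S\subset K\subset V$.} Only the presence and the signs of
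the 2-clauses are averaged over.

The proof is by induction on the number of edges, for all $S$ at once. If
no edge joins $S$ to $V\setminus S$, then $K(S)=C(S)=S$. Otherwise choose
an edge $e$ from $s\in S$ to $u\notin S$, and put
$\rho=\sigma^{V\setminus S}$. Neither $\rho$ nor any $\sigma^U$ with
$U\subset V\setminus S$ depends on the clause at $e$. Declare $e$ open if
it carries a clause whose literal at $u$ is false in $\rho$. Whatever the
formula on $G-e$, this has conditional probability $q$. The state of $e$
is therefore independent of that formula.

Now let $U\subset V\setminus S$. To be autarkic in $G$, it must be
autarkic in $G-e$, and if $u\notin U$ this is sufficient. If $u\in U$ and
$U$ is autarkic in $G-e$, then Eq.~(\ref{persist}), applied in $G-e$, gives
$\sigma^U_u=\rho_u$. Thus all such sets agree on the value of $u$. They
all remain autarkic in $G$ when $e$ is closed, and none does when $e$ is
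open. It follows that
\begin{equation}
K_G(S)=
\begin{cases}
K_{G-e}(S), & e \text{ closed},\\
K_{G-e}(S\cup\{u\}), & e \text{ open}.
\end{cases}
\label{recursion}
\end{equation}
The cluster $C(S)$ obeys the same recursion with the same probabilities.
This completes the induction and proves Eq.~(\ref{law}).

The closest earlier identity is that of Bollob\'as {\em et al.}
\cite{BBCKW}, who matched a trimmed search of the implication digraph with
a percolation cluster. That search follows logical consequences and does
not address which clauses an optimum violates. The kernel is instead
defined through the optima of frustrated subformulas. Edge-by-edge
comparison with percolation has a precedent in Ref.~\cite{McDiarmid}.

Applying Eq.~(\ref{law}) to $\Lambda$ and its outer neighbors, with $S$
the set of these neighbors, and using Eq.~(\ref{persist}), we get
\begin{equation}
P[D(Q,\Lambda)]\le P_q[Q\leftrightarrow\Lambda^c].
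\label{bound}
\end{equation}
This is a zero-temperature counterpart of the disagreement percolation
bound for Gibbs measures \cite{BM}. As a statement about all graphs it is
optimal. Take a tree without 1-clauses, and let $Q$ be the first site in
the order. With free boundaries this site is false, and the implications
of that value pass along each edge with probability $q$. If they falsify
the inner literal of a crossing clause, then keeping that clause alone
leaves a satisfiable formula in which the site must be true. So
Eq.~(\ref{bound}) is then an equality.

On the infinite lattice, define the {\em core} as the set of sites that
belong to no finite autarkic set. As $\Lambda$ grows, the complement of
its largest autarkic subset decreases to the core, while $C(\Lambda^c)$
decreases to the union of the infinite open clusters. By Eq.~(\ref{law}),
{\em these two limits have the same distribution.} The core therefore has
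exactly the density and the critical behavior of standard percolation. It
appears at $\alpha_*=zp_c$, independently of $\gamma$ and of the weights.
The known planar thresholds \cite{planar} give
\begin{equation}
\alpha_*^{\Box}=2,\qquad
\alpha_*^{\triangle}=12\sin\frac{\pi}{18}=2.0837\ldots
\label{thresholds}
\end{equation}
The first is the largest density that the square lattice allows. The
second lies well above the measured $\alpha_S$. On hypercubic lattices
$\alpha_*\to1$ as $d\to\infty$ \cite{HS}, which is the mean-field
satisfiability threshold.

For $q<p_c$, the number of sites in the open cluster of a given site has
an exponentially decaying tail \cite{sharp}. Hence, for $\alpha<\alpha_*$,
there are finite constants $c$ and $\xi$ such that
\begin{equation}
P[D(Q,\Lambda)]\le c\,|Q|\exp(-r/\xi),
\label{decay}
\end{equation}
where $r$ is the distance from $Q$ to $\Lambda^c$.

The identity also rules out a singularity in the energy at $\alpha_S$.
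{\em The mean ground-state energy per site $\mathcal{E}(\alpha,\gamma)$ is
real analytic for $0<\alpha<\alpha_*$ and $0<\gamma<1$, and it is analytic
in $\alpha$ on this interval for $\gamma=0$ or $1$.} Let $S$ consist of the
origin and its neighbors. Let $f\le z+1$ be the origin's share of the
energy, with the cost of each 2-clause split equally between its ends.
Work first in a cube $V$, and suppose that $U=V\setminus K$ is autarkic,
where $K\supset S$. By Eq.~(\ref{persist}), for every $A\subset K$ the
optimum $\sigma^{U\cup A}$ equals $\sigma^U$ on $U$, and hence equals
$\sigma^A$ on $A$. In particular $\sigma^V$ restricts to $\sigma^K$. Also,
$U\cup A$ is autarkic exactly when $A$ is autarkic in the formula
restricted to $K$.

Let $I_K$ be the event that this restricted formula has no nonempty
autarkic set disjoint from $S$. Then $K(S)=K$ exactly when $I_K$ occurs
and $U$ is autarkic. Given the clauses inside $K$ and inside $U$, the
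second event has probability $(1-q)^{|\partial K|}$, where $\partial K$ is
the edge boundary. By Eq.~(\ref{law}), the probability that $K(S)$ reaches
the boundary of $V$ vanishes as $V$ grows. We obtain
\begin{equation}
\mathcal{E}=\sum_{K}(1-q)^{|\partial K|}\,E[f(\sigma^K)\,1_{I_K}],
\label{energy}
\end{equation}
summed over finite $K\supset S$. With $f$ replaced by $1$, the term
indexed by $K$ is $P_q[C(S)=K]$.

Expand each term over the clause configurations in $K$. Each configuration
contributes a nonnegative coefficient, independent of $(\alpha,\gamma)$,
times at most $(z+1)|K|$ factors taken from $1-q$, $q/2$, $1-2q$,
$\gamma/2$, and $1-\gamma$. All these factors are positive at the real
point considered. In a small complex neighborhood of it, their moduli grow
by at most a factor $\exp(\epsilon)$. The term is then bounded by
$(z+1)\exp[\epsilon(z+1)|K|]\,P_q[C(S)=K]$, which is summable for small
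$\epsilon$. The series of polynomials thus converges uniformly and its sum
is analytic, as in Kesten's argument for percolation \cite{Kesten81}. For
$\gamma=0$ or $1$ we hold $\gamma$ fixed and argue in the same way.

We turn to the running time, counting an addition or a comparison of
weights as one step. {\em Whenever Eq.~(\ref{decay}) holds, there is a
deterministic algorithm that returns an exact optimum of every formula on
the cube and has mean running time $O(N)$.} Its first stage is the patch
test considered in Refs.~\cite{SM,ZHT}. Divide the cube into cells of side
$r$, a constant chosen below, allowing the last cell in each direction to
be shorter. For a cell $Q$, let $\Lambda_Q$ be the set of sites within
distance $r$ of it. Call $Q$ {\em bad} if $D(Q,\Lambda_Q)$ occurs.
Exhaustive search decides this in constant time. If $Q$ is not bad, the
search also gives the values of $\sigma^\Omega$ on $Q$, and we fix them.

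A cell is bad with probability at most $\epsilon_r=cr^d\exp(-r/\xi)$, and
this event depends only on the clauses touching $\Lambda_Q$. Cells whose
indices are congruent modulo $4$ in every coordinate are therefore
independent. Any $n$ cells include at least $n/4^d$ from one such class.
Regard two cells as adjacent if they touch, even at a corner. At most
$3^{(d+1)n}$ connected sets of $n$ cells contain a given cell. Choose $r$
so large that $3^{d+1}\epsilon_r^{1/4^d}\le1/2$. Then a given cell lies in
a cluster of exactly $n$ bad cells with probability at most $2^{-n}$.

Different bad clusters share no clause, so optimizing each one separately,
with its neighbors fixed, completes an optimal assignment. For a cluster
of $s\le nr^d$ sites we use Baker's shifting idea \cite{Baker}. Put
$\ell=\lceil s^{1/(d+1)}\rceil$. By averaging, there is a residue $a$ such
that at most $ds/\ell$ sites of the cluster have some coordinate congruent
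to $a$ modulo $\ell$. Enumerate the assignments of these sites. For each
one, the remaining sites split into noninteracting pieces of at most
$\ell^d$ sites, which we solve exhaustively. Up to a polynomial factor the
cost is $2^{ds/\ell+\ell^d}=\exp[O(s^{d/(d+1)})]$. The mean total time is
therefore
\begin{equation}
\overline{T}\le O(N)\sum_{n\ge1}2^{-n}\exp[O(n^{d/(d+1)})]=O(N).
\label{time}
\end{equation}
Rare regions are exponentially unlikely in their volume, but only
subexponentially costly. The slowing down at $\alpha_G$ found in
Ref.~\cite{SM} is thus a property of the solver and not of the ensemble.
We have made no attempt to optimize the constant in Eq.~(\ref{time}).

Next consider the thermodynamic limit, where a ground state is an
assignment whose energy no finite change can lower. {\em Suppose that
$P[D(Q,\Lambda)]\to0$ for every finite $Q$ as $\Lambda$ exhausts the
lattice. Then, almost surely, the finite-volume optima converge to one
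ground state $\sigma^\infty$ for all boundary conditions. Every other
ground state can be made to agree with $\sigma^\infty$ on any finite set by
a finite change that costs no energy. If the weight distribution is
continuous, all ground states violate the same clauses.}

Indeed, the events $D(Q,\Lambda)$ decrease as $\Lambda$ grows. Almost
surely, then, each finite $Q$ has a $\Lambda$ for which $D(Q,\Lambda)$
fails. This defines $\sigma^\infty$, which is a ground state because it is
a limit of optima. Any ground state $\sigma$ minimizes the energy in this
$\Lambda$ under the boundary condition $b$ that it induces. Replacing it
there by $\sigma^{\Lambda,b}$ costs nothing and produces agreement with
$\sigma^\infty$ on $Q$. With continuous weights, distinct finite sets of
clauses almost surely have distinct total weights. The replacement then
leaves the set of violated clauses unchanged, and since $Q$ is arbitrary,
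the last claim follows. For $\gamma=1$ the violated clauses determine the
assignment itself. For $\gamma<1$ some variables can be flipped freely, so
the qualification about zero-energy moves is needed.

By Eq.~(\ref{bound}), the hypothesis holds whenever $P_q$ has no infinite
cluster. On the two planar lattices this includes $q=p_c$ \cite{planar}.
Uniqueness in the above sense therefore holds for all weights and all
$\alpha\le\alpha_*$, which on the square lattice is the entire ensemble.
Equation~(\ref{decay}) also bounds the quantity measured in
Ref.~\cite{SM}, the probability that a central window of side $w$ changes
when the system size is doubled:
\begin{equation}
P(2L,L,w)\le c\,w^d\exp[-(L-w)/2\xi].
\label{window}
\end{equation}
The point simulated there, $\alpha=1.7$ and $\gamma=0.2$, lies below
$\alpha_*$ on both lattices.

At $\alpha=\alpha_*$, and in particular on the fully occupied square
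lattice, the comparison model is critical, and Eq.~(\ref{bound}) gives no
exponential rate. Here the weights can be put to use. {\em For weights
uniform on $(0,1]$, there is a $\kappa>0$, depending only on the lattice,
such that Eq.~(\ref{decay}) holds for every $\gamma$ whenever}
\begin{equation}
q'\equiv q-\kappa q^7<p_c .
\label{improved}
\end{equation}
The argument is in the spirit of the strict inequalities of Aizenman and
Grimmett \cite{AG}. We find a local pattern that counts as fully open in
Eq.~(\ref{law}) but in fact transmits nothing. We may assume that $q>0$,
and that $L\ge4$ if $\Omega$ is a cube.

A {\em domino} is a $2\times3$ ladder of six sites and seven edges, formed
by two adjacent squares or rhombi. Every edge of $\Omega$ lies in one.
Label its sites $x_1,\ldots,x_6$ around the perimeter, with $x_1x_4$ the
middle rung and $x_7\equiv x_1$. The formula
\begin{equation}
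(x_1\vee x_4)\wedge\bigwedge_{i=1}^{6}(\bar{x}_i\vee x_{i+1})
\label{lock}
\end{equation}
is satisfied only when all six variables are true. Call a domino contained
in $\Lambda$ {\em heavy} if its seven edges have weights above $1/2$, while
its sites and all other edges touching it have weights below
$1/(12z+12)$. These small weights sum to less than $1/2$. A domino in
$\Lambda$ is heavy with probability at least some $\eta>0$ that depends
only on $z$. Distinct heavy dominoes share no site, since a heavy edge
touching a heavy domino must belong to it, and dominoes are connected.

Fix all the weights and 1-clauses. Call a heavy domino {\em locked} if its
edges carry the formula (\ref{lock}), which has probability
$\delta=(q/2)^7$. A locked domino is entirely true in the optimum of any
region containing it, under any boundary condition. Otherwise, making it
true would gain more than $1/2$ and lose less than $1/2$.

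We first extend Eq.~(\ref{law}). Let the dominoes in some set $J$ of heavy
dominoes be locked, and let all other edges have their original
distribution. Then $K(S)$ is distributed as $C(S)$ with the edges of $J$
forced open. The reason is that an autarkic set $U$ cannot contain part,
but not all, of a locked domino. If it did, some $i$ would have $x_i\in U$
and $x_{i+1}\notin U$. By Eq.~(\ref{persist}) with $\Lambda=V$, the
variable $x_i$ is true in $\sigma^U$, so the crossing clause
$\bar{x}_i\vee x_{i+1}$ would have a false inner literal. We may therefore
add to $S$ every domino of $J$ that meets it, without changing $K(S)$ or
$C(S)$. The edge $e$ in Eq.~(\ref{recursion}) then never belongs to $J$.
Deleting it preserves the weight inequalities, so the induction goes
through as before.

Next let some heavy dominoes be conditioned {\em not} to be locked. The
clause distribution on each is
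$(\lambda-\delta\lambda_{\rm lock})/(1-\delta)$, where $\lambda$ is the
original distribution and $\lambda_{\rm lock}$ is the point mass on
Eq.~(\ref{lock}). Both sides of Eq.~(\ref{law}) are linear in the
distribution of each domino. Expanding the product over dominoes and
applying the preceding paragraph to each term, we find that $K(S)$ is
distributed as $C(S)$ when these dominoes have the edge distribution
\begin{equation}
(\pi_q-\delta\pi_1)/(1-\delta).
\label{unlocked}
\end{equation}
Here $\pi_t$ opens each of the seven edges independently with probability
$t$. Equation~(\ref{unlocked}) is a probability distribution because
$\delta\le q^7$.

Now reveal which heavy dominoes are locked, together with all clauses
touching the locked ones. Set their variables to true and delete their
sites. Each clause joining them to another site disappears or becomes a
1-clause of the same weight. For every $b$, the optimum of this reduced
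formula agrees with $\sigma^{\Lambda,b}$ on the remaining sites. Thus
$D(Q,\Lambda)$ can occur only if $Q$ meets the kernel of the outer
neighbors of $\Lambda$ in the reduced formula. The other heavy dominoes
still satisfy the weight inequalities, and 1-clauses are arbitrary in
Eq.~(\ref{law}), so this kernel is described by Eq.~(\ref{unlocked}).
Deleting the sites of a domino removes at least as many connections as
closing its seven edges. Averaging over the locked set, we conclude that
the probability of $D(Q,\Lambda)$, given the weights, is at most that of
$Q\leftrightarrow\Lambda^c$ when each heavy domino independently has the
edge distribution
\begin{equation}
\pi_q-\delta\pi_1+\delta\pi_0
\label{shifted}
\end{equation}
and every other edge is open with probability $q$.

Let $A$ be an increasing event on seven edges that is neither impossible
nor certain. Equation~(\ref{shifted}) gives it probability
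$\pi_q(A)-\delta$. This is at most $\pi_{q-\delta/7}(A)$, since lowering
seven parameters by $\delta/7$ changes any probability by at most
$\delta$. Replacing the dominoes one at a time, we may therefore use
independent edges, with parameter $q-\delta/7$ on heavy dominoes and $q$
elsewhere.

It remains to average over the weights. Let $e$ be an edge of a domino
$B\subset\Lambda$. Condition on the states of all other edges, and on all
weights except those on $B$ or touching it. The excepted weights affect
the parameters of at most $M$ edges, where $M$ depends only on the
lattice. Every parameter lies between $q/2$ and $q\le1/2$. The likelihood
of the given edge states thus varies by a factor of at most $2^M$ as the
excepted weights vary. By Bayes' rule, $B$ is heavy with conditional
probability at least $2^{-M}\eta$. Hence, given the states of all other
edges, $e$ is open with probability at most
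\begin{equation}
q-2^{-M}\eta\,\delta/7=q-\kappa q^7,\qquad \kappa=2^{-M}\eta/896 .
\end{equation}
Revealing these edges one at a time shows that they are dominated by
independent percolation with parameter $q'$. They include every edge in
$\Lambda$ except those within a bounded distance of $\Lambda^c$. A
connection from $Q$ to $\Lambda^c$ must use them to cover a distance
$r-O(1)$, and Eq.~(\ref{decay}) follows when $q'<p_c$.

Condition (\ref{improved}) holds at $q=p_c$ and in an interval around it.
For the weighted ensemble of Ref.~\cite{SM} on the square lattice, the
exponential convergence (\ref{window}), the uniqueness of the ground state,
and the linear mean time (\ref{time}) are therefore proved for all
$0\le\alpha\le2$ and $0\le\gamma\le1$. On the triangular lattice they are
proved for $\alpha$ up to a value strictly greater than $12\sin(\pi/18)$.

Random signs thus make the locally unsolvable part of a MAX2SAT formula an
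exact copy of a percolation cluster, however frustrated the formula may
be. Contradictions can percolate while this core is empty. In that case
the optimum is still determined by finite neighborhoods, and below
$\alpha_*$ the energy has no singularity. Two cases in the plane remain
open. On the triangular lattice our bounds stop just above $\alpha_*$,
short of the maximal density $\alpha=3$. For unit weights exactly at
$\alpha_*$, we have uniqueness up to zero-energy moves but not a linear
running time. Equation~(\ref{improved}) shows that, with uniform weights,
the appearance of the core does not itself end uniqueness. Reaching
$\alpha=3$ by this route would require a quantitative account of the
clauses that are too light to flip the variables on which they act.

\end{document}
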